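\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\diag}{\operatorname{diag}}

\title[Absence of zero divisors by means of resolvents]{Absence of zero divisors under finite free Fisher information by means of resolvents}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mai, Speicher, and Weber that a non-zero non-commutative polynomial in variables of finite non-microstates free Fisher information has trivial kernel. We insert a resolvent into the relation defining the conjugate variables and compare the growth of both sides at the origin. Only elementary spectral theory is needed.

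The same computation also proves the later version of the theorem, which assumes only maximal free entropy dimension.
\end{abstract}

\maketitle

\section{Introduction}

Voiculescu \cite{Voi98} based his non-microstates free Fisher information $\Phi^\ast$ on conjugate variables, which are defined by a formula of integration by parts. Finiteness of $\Phi^\ast(X_1,\dots,X_n)$ is a regularity condition on the tuple $X=(X_1,\dots,X_n)$. Mai, Speicher, and Weber \cite{MSW14} showed that under this condition no non-zero polynomial $P$ evaluates to a zero divisor $P(X)$. In particular, non-constant self-adjoint polynomials in $X$ have no atoms. For freely independent variables without atoms, this had been proved by Shlyakhtenko and Skoufranis \cite{SS15}.

The proof in \cite{MSW14} has an analytic and an algebraic step. The analytic step shows that the derivatives of $P$ vanish when they are placed between the kernel projections of $P(X)^\ast$ and $P(X)$. The algebraic step uses this to lower the degree of $P$.

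Almost all of the work lies in the analytic step, for which we know of two approaches. The original one first excludes algebraic relations, so that the derivatives become unbounded operators on an $L^2$-space. It then combines Voiculescu's formula for their adjoints, Dabrowski's norm estimates \cite{Dab10}, and approximation by Kaplansky's density theorem; it was refined in \cite{MSW17,BM20}. The second one is due to Charlesworth and Shlyakhtenko \cite{CS16}. It rests on an inequality of Connes and Shlyakhtenko \cite{CS05} between free entropy dimension and a dimension coming from $L^2$-homology, which also underlies the extension to rational functions in \cite{MSY19}.

We will obtain the analytic step directly from the definition of conjugate variables, without any of these tools. The idea is visible for a single variable $X$ with conjugate variable $\xi$. There, integration by parts gives
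$$\tau\big(\xi (z-X)^{-1}\big)=\tau\big((z-X)^{-1}\big)^2.$$
For $z=i\epsilon$ and $\epsilon\searrow0$, the left hand side is $O(\epsilon^{-1})$, whereas an atom at zero would make the right hand side of order $\epsilon^{-2}$. Our observation is that this comparison works for every polynomial in several variables.

Inserting resolvents into a formula of integration by parts is a standard device in random matrix theory; see, e.g., \cite{HT05}. It is equally standard to pass to a self-adjoint $2\times2$ matrix and to read off an atom from the resolvent on the imaginary axis; for matrix-valued semicircular elements, see \cite{HMS23}. The algebraic step is that of \cite{MSW14}, arranged as in \cite{CS16} around a counterexample of minimal degree. We reprove it in a few lines. What we contribute is the proof of the analytic step.

Sections \ref{sec:resolvents} and \ref{sec:kernels} contain the complete proof of the theorem of \cite{MSW14}. Absence of algebraic relations is not needed beforehand and comes out as a special case. Section \ref{sec:dimension} is a supplement, which recovers the stronger theorem of \cite{CS16,MSW17}.

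\section{Conjugate variables and resolvents}\label{sec:resolvents}

We fix a von Neumann algebra $M$, acting on a Hilbert space, with a faithful normal tracial state $\tau$, and a tuple $X=(X_1,\dots,X_n)$ of self-adjoint elements of $M$. We write $\cP=\C\langle Z_1,\dots,Z_n\rangle$ for the free $\ast$-algebra with $Z_j^\ast=Z_j$.

All tensor products are algebraic. Both $\cP\otimes\cP$ and $M\otimes M$ are bimodules via $u\cdot(a\otimes a')\cdot v=ua\otimes a'v$. The derivative $\partial_j:\cP\to\cP\otimes\cP$ is the linear map given on monomials by
$$\partial_j W=\sum_{W=W_1Z_jW_2}W_1\otimes W_2.$$
It obeys the Leibniz rule $\partial_j(F_1F_2)=\partial_jF_1\cdot F_2+F_1\cdot\partial_jF_2$. For $F\in\cP$, we denote by $F(X)\in M$ and $(\partial_jF)(X)\in M\otimes M$ the results of substituting $X_i$ for $Z_i$.

\begin{definition}[\cite{Voi98}, in the formulation of \cite{MSW14}]
Elements $\xi_1,\dots,\xi_n$ of $L^2(M,\tau)$ satisfy the \emph{conjugate relations} for $X$ if
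\begin{equation}\label{eq:conjugate}
\tau\big(\xi_jF(X)\big)=(\tau\otimes\tau)\big((\partial_jF)(X)\big)\qquad\text{for all $F\in\cP$ and all $j$.}
\end{equation}
If there is such a tuple in the $L^2$-closure of the polynomials in $X$, it is unique and one sets $\Phi^\ast(X)=\sum_j\|\xi_j\|_2^2$. Otherwise, one sets $\Phi^\ast(X)=\infty$.
\end{definition}

We will work with $2\times2$ matrices. The maps $\partial_j$, $\tau$, $\tau\otimes\tau$, and evaluation at $X$ are applied entrywise, and a single element is identified with the corresponding multiple of the identity matrix. For $U,V\in M_2(M)$ and $T\in M_2(M\otimes M)$, we put
$$(U\cdot T\cdot V)_{rs}=\sum_{k,l}U_{rk}\cdot T_{kl}\cdot V_{ls},$$
and likewise over $\cP$. The Leibniz rule and \eqref{eq:conjugate} then hold for matrices as well. Note that each entry of $(\tau\otimes\tau)(U\cdot T\cdot V)$ is a finite sum of products
\begin{equation}\label{eq:products}
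\tau(U_{rk}\,a)\,\tau(a'\,V_{ls}),
\end{equation}
where $a,a'\in M$ depend only on $T$. Hence $(\tau\otimes\tau)(U\cdot T\cdot V)$ is a bounded bilinear function of $(U,V)$. As $\tau$ is normal, this function is also jointly continuous on bounded sets for the strong operator topology.

\begin{lemma}\label{lem:resolvent}
Assume \eqref{eq:conjugate}. Let $H=H^\ast\in M_2(\cP)$ and $B\in\cP$, fix $j$, and put
$$h=H(X),\quad b=B(X),\quad D=(\partial_jH)(X),\quad D'=(\partial_jB)(X).$$
Then $G(z)=(z-h)^{-1}$ satisfies, for $\operatorname{Im}z>0$,
\begin{equation}\label{eq:resolvent}
\tau\big(\xi_jG(z)b\big)=(\tau\otimes\tau)\big(G(z)\cdot D\cdot G(z)b\big)+(\tau\otimes\tau)\big(G(z)\cdot D'\big).
\end{equation}
\end{lemma}

\begin{proof}
For $k\geq0$, relation \eqref{eq:conjugate} with $F=H^kB$ reads, by the Leibniz rule,
$$\tau(\xi_jh^kb)=\sum_{\substack{l,m\geq0\\ l+m=k-1}}(\tau\otimes\tau)(h^l\cdot D\cdot h^mb)+(\tau\otimes\tau)(h^k\cdot D').$$
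Let $|z|>\|h\|$. Multiply by $z^{-k-1}$, which equals $z^{-l-1}z^{-m-1}$ inside the sum, and add over $k$. All series converge absolutely, and $G(z)=\sum_{k\geq0}z^{-k-1}h^k$. This gives \eqref{eq:resolvent} for such $z$. Since $h$ is self-adjoint, both sides of \eqref{eq:resolvent} are holomorphic on the upper half-plane, so they agree on all of it.
\end{proof}

\section{Finite free Fisher information and kernels of polynomials}\label{sec:kernels}

The following statement contains \cite[Theorem 3.1]{MSW14}, in which $w$ is a self-adjoint element of the von Neumann algebra generated by $X$.

\begin{theorem}\label{thm:main}
Suppose that $\Phi^\ast(X)<\infty$ or, more generally, that \eqref{eq:conjugate} holds for some $\xi_1,\dots,\xi_n\in L^2(M,\tau)$. Then $P(X)$ has trivial kernel for every non-zero $P\in\cP$. In particular, if $w\in M$ and $P(X)w=0$, then $w=0$.
\end{theorem}

The other results of \cite{MSW14} follow at once.

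\begin{corollary}
Under the hypothesis of Theorem \ref{thm:main}, the following hold.
\begin{itemize}
\item[(a)] Evaluation at $X$ is injective on $\cP$. Thus $X_1,\dots,X_n$ satisfy no algebraic relation, and each $\partial_j$ induces a derivation on the algebra that they generate.
\item[(b)] If $P=P^\ast\in\cP$ is non-constant, the distribution of $P(X)$ has no atoms.
\end{itemize}
\end{corollary}

Indeed, (a) is the case $w=1$. For (b), apply the theorem to $P-\alpha$, where $\alpha$ is real and $w$ is the spectral projection of $P(X)$ for $\{\alpha\}$.

\subsection{The ingredient for the proof of Theorem \ref{thm:main}}

We need only one consequence of the conjugate relations. It takes the place of \cite[Proposition 3.6]{MSW14}.

\begin{proposition}\label{prop:key}
Assume \eqref{eq:conjugate}. Let $P\in\cP$, and let $p,q\in M$ be the projections onto $\ker P(X)^\ast$ and $\ker P(X)$, respectively. Then
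\begin{equation}\label{eq:key}
(\tau\otimes\tau)\big(p\cdot(\partial_jP)(X)\cdot qB(X)\big)=0\qquad\text{for all $B\in\cP$ and all $j$.}
\end{equation}
\end{proposition}

\begin{proof}
We use Lemma \ref{lem:resolvent} and its notation with
$$H=\begin{pmatrix}0&P\\ P^\ast&0\end{pmatrix}.$$
The projection onto $\ker h$ is $e=\diag(p,q)$. Put $e_\epsilon=i\epsilon\,G(i\epsilon)$ for $\epsilon>0$. The functions $t\mapsto i\epsilon/(i\epsilon-t)$ are bounded by $1$ on the real line and tend pointwise to the indicator function of $\{0\}$ as $\epsilon\searrow0$. By the spectral theorem, $\|e_\epsilon\|\leq1$ and $e_\epsilon\to e$ strongly.

Multiplying \eqref{eq:resolvent} at $z=i\epsilon$ by $(i\epsilon)^2$, we get
\begin{equation}\label{eq:scaled}
(\tau\otimes\tau)(e_\epsilon\cdot D\cdot e_\epsilon b)=i\epsilon\,\Big(\tau(\xi_je_\epsilon b)-(\tau\otimes\tau)(e_\epsilon\cdot D')\Big).
\end{equation}
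The right hand side is $O(\epsilon)$. By \eqref{eq:products}, the left hand side tends to $(\tau\otimes\tau)(e\cdot D\cdot eb)$. So this matrix is zero, and its upper right entry gives \eqref{eq:key}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}

Suppose that the theorem fails. Among the non-zero polynomials $P$ with $\ker P(X)\neq\{0\}$, choose one of minimal degree $d$. Clearly $d\geq1$, so $P$ contains a term $c\,Z_jW$ with $c\neq0$ and $W$ a monomial of degree $d-1$.

Let $p$ and $q$ be as in Proposition \ref{prop:key}. The partial isometry $v\in M$ in the polar decomposition of $P(X)$ satisfies $v^\ast v=1-q$ and $vv^\ast=1-p$. Therefore $\tau(p)=\tau(q)>0$.

Write $\partial_jP=\sum_rA_r\otimes C_r$ and define
$$Q=\sum_r\tau\big(pA_r(X)\big)\,C_r\in\cP.$$
Then $\deg Q\leq d-1$. Since $Z_jW$ is the only monomial of degree at most $d$ that ends in $Z_jW$, the coefficient of $W$ in $Q$ is $c\,\tau(p)$. Hence $Q\neq0$.

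On the other hand, \eqref{eq:key} with $B=Q^\ast$ says that
$$\tau\big(Q(X)\,q\,Q(X)^\ast\big)=0.$$
As $\tau$ is faithful, $Q(X)q=0$. Since $q\neq0$, this contradicts the minimality of $d$. \qed

\begin{remark}
We used only that $\tau(\xi_j\,\cdot\,)$ is a bounded functional on $M$. By the Hahn--Banach theorem, Theorem \ref{thm:main} therefore holds as soon as there is a constant $K$ with $|(\tau\otimes\tau)((\partial_jF)(X))|\leq K\|F(X)\|$ for all $F\in\cP$ and all $j$. This covers, for instance, conjugate variables in $L^1(M,\tau)$.
\end{remark}

\section{Maximal free entropy dimension and kernels of polynomials}\label{sec:dimension}

The factor $\epsilon$ in \eqref{eq:scaled} leaves room for conjugate variables whose norms tend to infinity. This lets us treat semicircular perturbations, as is done by other means in \cite{CS05,MSW17}.

After enlarging $M$, we may assume that it contains a free family $S_1,\dots,S_n$ of standard semicircular elements which is free from $X$. Put $X^t=(X_1+\sqrt t\,S_1,\dots,X_n+\sqrt t\,S_n)$. By \cite[Lemma 4.1]{CS05}, the condition $\delta^\ast(X)=n$ on the non-microstates free entropy dimension implies
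\begin{equation}\label{eq:dimension}
\liminf_{t\searrow0}\ t\,\Phi^\ast(X^t)=0.
\end{equation}
The next statement thus contains the theorem on zero divisors of \cite{CS16,MSW17}.

\begin{theorem}
If \eqref{eq:dimension} holds, then $P(X)$ has trivial kernel for every non-zero $P\in\cP$.
\end{theorem}

\begin{proof}
Subsection \ref{subsec:proof} uses the hypothesis only through \eqref{eq:key}, so it suffices to prove \eqref{eq:key}. We keep the notation from the proof of Proposition \ref{prop:key}.

Put $m_t=1+\Phi^\ast(X^t)^{1/2}$, and let $t\searrow0$ along a sequence on which $m_t$ is finite and $\sqrt t\,m_t\to0$. With $\epsilon=(\sqrt t/m_t)^{1/2}$, we have $\epsilon\to0$ and
$$\epsilon\,m_t=\frac{\sqrt t}{\epsilon}=(\sqrt t\,m_t)^{1/2}\longrightarrow0.$$
Let $\tilde e_t=i\epsilon\,(i\epsilon-H(X^t))^{-1}$, so that $\|\tilde e_t\|\leq1$. Identity \eqref{eq:scaled}, applied to the tuple $X^t$, gives
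\begin{equation}\label{eq:perturbed}
(\tau\otimes\tau)\big(\tilde e_t\cdot(\partial_jH)(X^t)\cdot\tilde e_tB(X^t)\big)=O(\epsilon\,m_t)\longrightarrow0.
\end{equation}
By the resolvent identity,
$$\|\tilde e_t-e_\epsilon\|\leq\epsilon^{-1}\|H(X^t)-H(X)\|=O(\sqrt t/\epsilon)\longrightarrow0,$$
so $\tilde e_t\to e$ strongly. Moreover, $F(X^t)\to F(X)$ in norm for each $F\in\cP$. By \eqref{eq:products}, the left hand side of \eqref{eq:perturbed} therefore tends to $(\tau\otimes\tau)(e\cdot D\cdot eb)$. This matrix is again zero, and its upper right entry gives \eqref{eq:key}.
\end{proof}

\begin{thebibliography}{MSW17}

\bibitem[BM20]{BM20}
M.~Banna and T.~Mai, \emph{H\"older continuity of cumulative distribution functions for noncommutative polynomials under finite free Fisher information}, J. Funct. Anal. \textbf{279} (2020); arXiv:1809.11153.

\bibitem[ChS16]{CS16}
I.~Charlesworth and D.~Shlyakhtenko, \emph{Free entropy dimension and regularity of non-commutative polynomials}, J. Funct. Anal. \textbf{271} (2016), 2274--2292; arXiv:1408.0580.

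\bibitem[CoS05]{CS05}
A.~Connes and D.~Shlyakhtenko, \emph{$L^2$-homology for von Neumann algebras}, J. Reine Angew. Math. \textbf{586} (2005), 125--168.

\bibitem[Dab10]{Dab10}
Y.~Dabrowski, \emph{A note about proving non-$\Gamma$ under a finite non-microstates free Fisher information assumption}, J. Funct. Anal. \textbf{258} (2010), 3662--3674.

\bibitem[HT05]{HT05}
U.~Haagerup and S.~Thorbj{\o}rnsen, \emph{A new application of random matrices: $\mathrm{Ext}(C^\ast_{\mathrm{red}}(F_2))$ is not a group}, Ann. of Math. (2) \textbf{162} (2005), 711--775.

\bibitem[HMS23]{HMS23}
J.~Hoffmann, T.~Mai, and R.~Speicher, \emph{Computing the noncommutative inner rank by means of operator-valued free probability theory}, arXiv:2308.03667.

\bibitem[MSW14]{MSW14}
T.~Mai, R.~Speicher, and M.~Weber, \emph{Absence of algebraic relations and of zero divisors under the assumption of finite non-microstates free Fisher information}, arXiv:1407.5715.

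\bibitem[MSW17]{MSW17}
T.~Mai, R.~Speicher, and M.~Weber, \emph{Absence of algebraic relations and of zero divisors under the assumption of full non-microstates free entropy dimension}, Adv. Math. \textbf{304} (2017), 1080--1107; arXiv:1502.06357.

\bibitem[MSY19]{MSY19}
T.~Mai, R.~Speicher, and S.~Yin, \emph{The free field: realization via unbounded operators and Atiyah property}, arXiv:1905.08187.

\bibitem[SS15]{SS15}
D.~Shlyakhtenko and P.~Skoufranis, \emph{Freely independent random variables with non-atomic distributions}, Trans. Amer. Math. Soc. \textbf{367} (2015), 6267--6291.

\bibitem[Voi98]{Voi98}
D.~Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory V: Noncommutative Hilbert transforms}, Invent. Math. \textbf{132} (1998), 189--227.

\end{thebibliography}

\end{document}
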